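\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\kk{\Bbbk}
\DeclareMathOperator{\Spec}{Spec}

\title[Correlation inequalities by counting monomials]{Correlation inequalities for volume polynomials by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the inequalities of Huh, Micha{\l}ek, Wang, and Xiao for intersection numbers of nef classes and covers of multisets. On a projective variety, we count the lowest monomials of sections at a generic complete intersection and apply Shearer's inequality once. The argument treats all multisets and all characteristics together, and its geometric input is little more than the Hilbert polynomial. The K\"ahler case follows, as in the original proof, from the case of a complex torus and Yau's theorem.
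\end{abstract}
\maketitle

\section{Introduction}

The size of a finite set of lattice points is bounded by the sizes of its coordinate projections. For instance, a finite set $T\subseteq\ZZ^3$ and its projections to the three coordinate planes satisfy the \emph{Loomis--Whitney inequality} \cite{LW}
\[
|T|^2\le|\pi_{12}T|\,|\pi_{13}T|\,|\pi_{23}T|.
\]
\emph{Shearer's inequality} \cite{CGFS} extends this bound to any family of projections that uses every coordinate equally often.

Intersection numbers obey similar bounds. If $\alpha,\beta,\beta_1,\beta_2$ are nef divisors on a projective surface, then
\[
(\beta^2)(\alpha^2)\le(\beta\alpha)^2
\quad\text{and}\quad
(\beta_1\beta_2)(\alpha^2)\le2(\beta_1\alpha)(\beta_2\alpha).
\]
These are the \emph{Hodge index inequality} and the first case of the \emph{reverse Khovanskii--Teissier inequality} \cite{LX,JL}. Huh, Micha{\l}ek, Wang, and Xiao \cite{HMWX} placed both in a family of sharp inequalities indexed by covers of multisets. We show that, for projective varieties, the entire family follows from Shearer's inequality for a single sequence of finite sets.

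Let $E$ be a finite set, and write $\NN=\{0,1,2,\ldots\}$. A \emph{multiset} on $E$ is a function $B:E\to\NN$. We put $|B|=\sum_eB(e)$ and $B!=\prod_eB(e)!$, and we write $J\subseteq B$ when $J(e)\le B(e)$ for all $e$. For a positive integer $r$, a sequence $I=(I_1,\ldots,I_m)$ of multisets $I_j\subseteq B$ is an \emph{$r$-cover} of $B$ if its sum is $rB$. In this case, we set
\[
\binom BI=\prod_{j=1}^m\frac{B!}{I_j!\,(B-I_j)!}.
\]
Given classes $\alpha$ and $(\beta_e)_{e\in E}$, we abbreviate
\[
\alpha^{[k]}=\alpha^k/k!,\qquad
\beta^J=\prod_{e\in E}\beta_e^{J(e)},\qquad
\beta^{[J]}=\beta^J/J!.
\]
Parentheses around a product of top degree indicate its intersection number or its integral. Varieties are integral and defined over an algebraically closed field of any characteristic, divisors are Cartier, and manifolds are connected.

\begin{theorem}[{\cite[Theorem 1.2]{HMWX}}]\label{thm:main}
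Suppose that $\alpha$ and $(\beta_e)_{e\in E}$ are nef divisors on a projective variety of dimension $d\ge1$, or nef $(1,1)$-classes on a compact K\"ahler manifold of dimension $d\ge 1$. If $|B|=d$, then every $r$-cover $I=(I_1,\ldots,I_m)$ of $B$ satisfies
\begin{equation}\label{eq:main}
\binom BI\Big(\beta^{[B]}\Big)^r\Big(\alpha^{[d]}\Big)^{m-r}
\le\prod_{j=1}^m\Big(\beta^{[I_j]}\alpha^{[d-|I_j|]}\Big).
\end{equation}
\end{theorem}

The proof for projective varieties in \cite[Sections 4 and 5]{HMWX} has two stages. The first treats the case in which $B$ is a set, by induction on the dimension. It uses de Jong's alterations, the differentiability of the volume function, and Fujita approximation for restricted volumes. The second passes to multisets by another induction. It uses the theorems of \cite{GHMSW} that truncation and polarization preserve volume polynomials. A proof through stable polynomials, for K\"ahler manifolds and hence in characteristic zero, is announced in \cite[Section 3.2]{HMWX}; we have not seen it. The proof below needs none of these results and neither induction, and it applies directly to singular varieties.

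\subsection*{Outline of proof of Theorem~\ref{thm:main}}
We may take all divisors to be very ample. Put $N=(\beta^B)$.
\begin{enumerate}[(1)]\itemsep 2pt
\item Choose $B(e)$ sections of each $\beta_e$ with indeterminate coefficients. These $d$ sections meet in a single closed point, of degree $N$, and serve as coordinates there. Let $S_q\subseteq\NN^d$ be the set of lowest exponents of sections of $q\alpha$. Up to the factor $N$, the size of $S_q$ is bounded below, and the sizes of its coordinate sections are bounded above, by Hilbert functions.
\item Adding a multiple of one generic section of $\beta_e$ to another gives a generic section again. This forces $S_q$ to be closed under certain operations, which we call merges. Steps (1) and (2) form Proposition~\ref{prop:exponents}.
\item A set closed under merges can be unfolded into a symmetric set, about $B!$ times as large, that contains its own coordinate projections. Shearer's inequality for this set (Proposition~\ref{prop:count}) becomes \eqref{eq:main} as $q\to\infty$.
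\item On a complex torus, \eqref{eq:main} is a pointwise inequality for $(1,1)$-forms. Yau's theorem allows us to integrate it over any compact K\"ahler manifold.
\end{enumerate}
Section~\ref{sec:count} is combinatorial, Section~\ref{sec:exponents} is geometric, and Section~\ref{sec:proof} combines them.

Each step has antecedents. Counting sections by their lowest monomials is the starting point of the theory of Newton--Okounkov bodies \cite{Okounkov,LM,KK}. The closest earlier argument is that of Jiang and Li \cite{JL}, who prove the reverse Khovanskii--Teissier inequality by enclosing such a body in the product of two of its projections; see also \cite{Wilms}. They gain the factor $N$ from multipoint Okounkov bodies and sections separating $N$ points, where we use a basis of one residue field. Step (2) adapts the proof that generic initial ideals are Borel-fixed \cite{Galligo,BS}. Fulger and Lozovanu \cite{FL} established the corresponding property for generic infinitesimal Newton--Okounkov bodies over $\CC$, and our Definition~\ref{def:merge} for $|E|=1$ is their condition on convex sets, with the coordinates reversed. The unfolding in step (3) appears in Ireland's bijection between strongly stable and totally symmetric partitions \cite{Ireland}, and it plays the role that polarization plays in \cite{HMWX}. Step (4) is the argument of \cite[Sections 2.2 and 3.1]{HMWX}, based on a technique of Popovici \cite{Popovici}. We give it in full, but claim novelty only for the proof formed by steps (1)--(3).

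\subsection*{AI disclosure}
This paper was written by an AI model.

\section{Inequalities for sets of lattice points}\label{sec:count}

We picture the multiset $B$ as a diagram with one \emph{row} for each $e\in E$, consisting of the \emph{cells} $(e,1),\ldots,(e,B(e))$. The cells of $J\subseteq B$ are thus the first $J(e)$ cells of each row $e$. Let $\NN^B$ be the set of vectors of nonnegative integers indexed by the cells of $B$, and let $\NN^J\subseteq\NN^B$ consist of those supported on the cells of $J$. For any set of cells $A$, the projection $\pi_A:\NN^B\to\NN^B$ replaces the entries outside $A$ by zero.

We recall Shearer's inequality \cite{CGFS}, with the standard proof of Llewellyn and Radhakrishnan.

\begin{lemma}\label{lem:shearer}
If each cell belongs to exactly $s\ge1$ of the sets $A_1,\ldots,A_m$, then every finite set $T\subseteq\NN^B$ satisfies $|T|^s\le\prod_j|\pi_{A_j}T|$.
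\end{lemma}

\begin{proof}
We may suppose that $T$ is nonempty. Number the cells, let $z$ be uniformly distributed on $T$, and write $H$ for entropy. By the chain rule, and because conditioning does not increase entropy,
\[
\log|\pi_{A_j}T|\ge H(\pi_{A_j}z)\ge\sum_{i\in A_j}H(z_i\mid z_1,\ldots,z_{i-1}).
\]
The right-hand sides add up to $sH(z)=s\log|T|$.
\end{proof}

Let $\epsilon_{e,k}$ be the standard basis vectors of $\ZZ^B$, and put $\epsilon_{e,0}=0$.

\begin{definition}\label{def:merge}
The \emph{merge} at a cell $i=(e,k)$ is the map $\mu_i:\NN^B\to\NN^B$ given by
\[
\mu_i(a)=a-a_i\delta_i,\quad\text{where}\quad\delta_i=\epsilon_{e,k}-\epsilon_{e,k-1}.
\]
A set $S\subseteq\NN^B$ is \emph{closed under merges} if $\mu_i(S)\subseteq S$ for every cell $i$.
\end{definition}

In words, a merge moves the whole content of a cell to its left neighbor, or discards it if the cell is the first of its row. We write $S^\circ$ for the set of vectors in $S$ all of whose entries are positive.

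\begin{proposition}\label{prop:count}
Let $(J_1,\ldots,J_m)$ be an $s$-cover of $B$. If $S\subseteq\NN^B$ is finite and closed under merges, then
\[
\big(B!\,|S^\circ|\big)^s\le\prod_{j=1}^mJ_j!\,\big|S\cap\NN^{J_j}\big|.
\]
\end{proposition}

\begin{proof}
Encode $a\in\NN^B$ by its vector $z$ of tail sums
\[
z_{e,k}=a_{e,k}+a_{e,k+1}+\cdots+a_{e,B(e)}.
\]
This is a bijection from $\NN^B$ onto the set of vectors in $\NN^B$ with weakly decreasing rows, and $a\in\NN^J$ if and only if $z\in\NN^J$. Let $T$ consist of all vectors obtained from the codes of elements of $S$ by permuting entries within rows. The code of an element of $S^\circ$ has strictly decreasing rows, so
\begin{equation}\label{eq:lower}
B!\,|S^\circ|\le|T|.
\end{equation}

On codes, $\mu_{e,k}$ overwrites $z_{e,k}$ with $z_{e,k+1}$, where $z_{e,B(e)+1}=0$, and changes nothing else. Applying $\mu_{e,k},\mu_{e,k+1},\ldots,\mu_{e,B(e)}$ in this order therefore deletes $z_{e,k}$ from its row and appends a zero. It follows that $T$ is closed under replacing any entry by zero, so $\pi_AT\subseteq T$ for every $A$.

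Suppose that $A$ has $J(e)$ cells in each row $e$. Sorting the rows of a vector in $\pi_AT$ then gives the code of an element of $S\cap\NN^J$. At most $J!$ vectors supported on $A$ have the same sorted form, and hence
\begin{equation}\label{eq:upper}
|\pi_AT|\le J!\,\big|S\cap\NN^J\big|.
\end{equation}

For each $e$, concatenate $s$ copies of the list $(e,1),\ldots,(e,B(e))$, and cut the result into consecutive segments of lengths $J_1(e),\ldots,J_m(e)$. No segment repeats a cell, because $J_j(e)\le B(e)$. Let $A_j$ be the union over $e$ of the $j$-th segments. Then $A_j$ has $J_j(e)$ cells in row $e$, and each cell lies in exactly $s$ of the sets $A_j$. Now combine Lemma~\ref{lem:shearer} with \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

\begin{example}
Let $B$ have a single row of length $d$, and let $S$ be the simplex $a_1+\cdots+a_d\le q$. Then $T$ is the cube $\{0,\ldots,q\}^d$, for which Shearer's inequality is an equality. The factor $B!=d!$ counts the simplices in the usual triangulation of the cube.
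\end{example}

\section{Lowest exponents of sections}\label{sec:exponents}

Let $X$ be a projective variety of dimension $d=|B|$ over an algebraically closed field $\kk$, with function field $K$. Throughout this section, $\alpha$ and the $\beta_e$ are effective very ample divisors on $X$. We regard $H^0(X,D)$ as a subspace of $K$ for every divisor $D$.

\subsection{Generic complete intersections}

Choose a basis $1,x_{e,1},\ldots,x_{e,n_e}$ of $H^0(X,\beta_e)$. For each cell $i=(e,k)$ of $B$, introduce new indeterminates $c_{i,0},\ldots,c_{i,n_e}$ and the \emph{generic section} of $\beta_e$
\[
y_i=c_{i,0}+c_{i,1}x_{e,1}+\cdots+c_{i,n_e}x_{e,n_e}.
\]
Let $R=\kk[c]$ be the polynomial ring in all the $c_{i,l}$, and let $F$ be its field of fractions. Over $K$, we may use $y_i$ as a variable in place of $c_{i,0}$. Thus $K[c]$ is a polynomial ring in the $d$ variables $y_i$:
\[
K[c]=P[y],\quad\text{where}\quad P=K[c_{i,l}\mid l\ge1].
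\]
For $J\subseteq B$, consider the sections $y_i$ for which $i$ is \emph{not} a cell of $J$. Let $Z_J\subseteq X_F$ be their common zero scheme, and let $\mathfrak p_J\subseteq P[y]$ be the ideal they generate.

\begin{lemma}\label{lem:generic}
The scheme $Z_J$ is integral of dimension $|J|$, and its function field is the field of fractions of $P[y]/\mathfrak p_J$. Moreover, with $h^0$ denoting dimension over $F$,
\[
\lim_{q\to\infty}q^{-|J|}\,h^0(Z_J,q\alpha)=\Big(\beta^{B-J}\alpha^{[|J|]}\Big).
\]
\end{lemma}

\begin{proof}
The $\beta_e$ are base-point free, so the same equations define a subbundle $\mathcal Z_J$ of corank $d-|J|$ in the trivial vector bundle $X\times\Spec R\to X$. Hence $\mathcal Z_J$ is integral of dimension $|J|+\dim R$. Its function field is that of its fiber $\Spec(K[c]/\mathfrak p_J)$ over the generic point of $X$. Any $d$ sections of ample divisors on $X$ have a common zero, so $\mathcal Z_J\to\Spec R$ is surjective. The generic fiber $Z_J$ of this map is therefore integral of dimension $|J|$, with the same function field.

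Removing cells one at a time from the ends of the rows, we reach $Z_J$ from $Z_B=X_F$ through a chain of integral schemes, each an effective Cartier divisor in the one before. Thus $Z_J$ represents the class $\beta^{B-J}$. The limit is the leading coefficient of the Hilbert polynomial of $\alpha$ on $Z_J$, which is the degree of $\alpha^{[|J|]}$ on $Z_J$.
\end{proof}

Taking $J$ to be empty, we see that $Z_\varnothing=\Spec L$, where $L$ is the field of fractions of $P$, and that
\[
[L:F]=N,\quad\text{where}\quad N=\big(\beta^B\big).
\]
The embedding of $F$ in $L$ sends an element of $R\subseteq P[y]$ to its value at $y=0$.

\subsection{Counting exponents}

The schemes $Z_J$ do not depend on $\alpha$. After replacing $\alpha$ by a large multiple, we may and do assume the following.
\begin{enumerate}[(a)]\itemsep 2pt
\item The divisor $\alpha-\sum_eB(e)\beta_e$ has a nonzero section $w$.
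\item There are $u_1,\ldots,u_N\in H^0(X,\alpha)$ that form a basis of $L$ over $F$.
\end{enumerate}
Indeed, (b) asks that the restriction $H^0(X,\alpha)\otimes_\kk F\to H^0(Z_\varnothing,\alpha)=L$ be surjective, which holds for large multiples by Serre vanishing.

Fix a lexicographic order on $\ZZ^B$ in which, within each row, later cells are more significant than earlier ones. Then $\delta_i>0$ for every cell $i$, and $0$ is the least element of $\NN^B$. For nonzero $f\in P[y]$, let $\nu(f)$ be the least $a\in\NN^B$ such that $y^a$ occurs in $f$. Since $P$ is a domain, $\nu(fg)=\nu(f)+\nu(g)$. For positive integers $q$, we define
\[
V_q=H^0(X,q\alpha)\otimes_\kk R\subseteq P[y]
\quad\text{and}\quad
S_q=\nu\big(V_q\setminus\{0\}\big)\subseteq\NN^B.
\]

\begin{proposition}\label{prop:exponents}
The following hold for every positive integer $q$.
\begin{enumerate}[(1)]\itemsep 2pt
\item For all $J\subseteq B$, we have $N\,|S_q\cap\NN^J|\le h^0(Z_J,(q+1)\alpha)$. In particular, $S_q$ is finite.
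\item We have $h^0(X,q\alpha)\le N\,|S_q|\le N\,|S_{q+1}^\circ|$.
\item The set $S_q$ is closed under merges.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For each $a\in S_q\cap\NN^J$, choose $f_a\in V_q$ with $\nu(f_a)=a$. We show that the sections $u_lf_a\in V_{q+1}$ have $F$-linearly independent restrictions to $Z_J$. If not, we clear denominators and use Lemma~\ref{lem:generic} to obtain a finite sum
\[
\sum_ag_af_a\in\mathfrak p_J,\quad\text{where}\quad g_a=\sum_{l=1}^N\rho_{a,l}u_l,
\]
with $\rho_{a,l}\in R$ not all zero. By (b), the value of $g_a$ at $y=0$ is nonzero whenever some $\rho_{a,l}$ is nonzero, and then $\nu(g_af_a)=a$. For the least such $a$, the monomial $y^a$ occurs in the sum. This is impossible, because no monomial with exponent in $\NN^J$ occurs in an element of $\mathfrak p_J$.

(2) The $R$-module $V_q$ is free of rank $h^0(X,q\alpha)$. Setting $\nu(0)=\infty$, filter it by the finitely many submodules
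\[
V_q^{\ge a}=\{f\in V_q\mid\nu(f)\ge a\},\qquad a\in S_q.
\]
Taking the coefficient of $y^a$ is an $R$-linear map $V_q^{\ge a}\to L$. Its kernel is the next submodule of the filtration, or zero if $a$ is the largest element of $S_q$. Each successive quotient thus has rank at most $[L:F]=N$, which gives the first inequality.

By (a), the product $w\prod_iy_i$ belongs to $V_1$. Multiplication by it shows that $S_q+(1,\ldots,1)\subseteq S_{q+1}^\circ$, which gives the second.

(3) Fix a cell $i=(e,k)$ and a new variable $t$. Let $\sigma:K[c]\to K[c][t]$ be the $K$-algebra homomorphism given by
\[
\begin{cases}
c_{i,0}\longmapsto c_{i,0}+t&\text{if $k=1$},\\
c_{i,l}\longmapsto c_{i,l}+t\,c_{(e,k-1),l}\ \text{ for all $l\ge0$}&\text{if $k>1$},
\end{cases}
\]
and fixing the remaining indeterminates. Then $\sigma(V_q)\subseteq V_q[t]$, and $\sigma(g)\in g+tP[t]$ for all $g\in P$. Furthermore, $\sigma$ sends $y_i$ to $y_i+ty_{e,k-1}$, where $y_{e,0}=1$, and it fixes the other generic sections.

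Let $f=\sum_{b\ge a}g_by^b$ be an element of $V_q$, with $g_b\in P$ and $g_a\ne0$. We have
\[
\sigma(f)=\sum_{b\ge a}\ \sum_{n=0}^{b_i}\binom{b_i}{n}\,\sigma(g_b)\,t^n\,y^{b-n\delta_i}.
\]
The coefficient $f'$ of $t^{a_i}$ in $\sigma(f)$ belongs to $V_q$, and only the terms with $n\le a_i$ contribute to it. Their exponents satisfy
\[
b-n\delta_i\ge a-a_i\delta_i=\mu_i(a),
\]
with equality only for $b=a$ and $n=a_i$. That term contributes $g_ay^{\mu_i(a)}$, since its binomial coefficient is $1$ in every characteristic. Hence $\mu_i(a)=\nu(f')\in S_q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Both sides of \eqref{eq:main} are polynomials in the classes, homogeneous of degree $(m-r)d$ in $\alpha$ and of degree $rB(e)$ in $\beta_e$. We are therefore free to pass to limits and to rescale each class separately. Put
\[
s=m-r\quad\text{and}\quad J_j=B-I_j,
\]
so that $J_1+\cdots+J_m=sB$. If $s=0$, then every $I_j$ equals $B$, and \eqref{eq:main} is an equality. We may thus suppose that $s\ge1$ and that $(J_1,\ldots,J_m)$ is an $s$-cover of $B$.

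\begin{proof}[Proof of Theorem~\ref{thm:main} for projective varieties]
Nef classes, including those of nef $\RR$-divisors, are limits of ample rational classes. After approximating and rescaling, we are in the setting of Section~\ref{sec:exponents}. For $q\ge2$, Propositions~\ref{prop:count} and~\ref{prop:exponents} give
\begin{align*}
\left(\frac{B!}{N}\,h^0\big(X,(q-1)\alpha\big)\right)^s
\le\big(B!\,|S_q^\circ|\big)^s
&\le\prod_{j=1}^mJ_j!\,\big|S_q\cap\NN^{J_j}\big|\\
&\le\prod_{j=1}^m\frac{J_j!}{N}\,h^0\big(Z_{J_j},(q+1)\alpha\big).
\end{align*}
Divide by $q^{sd}=\prod_jq^{|J_j|}$, multiply by $N^m$, and let $q\to\infty$. By Lemma~\ref{lem:generic},
\[
(B!)^s\,N^r\,\Big(\alpha^{[d]}\Big)^s\le\prod_{j=1}^mJ_j!\,\Big(\beta^{I_j}\alpha^{[d-|I_j|]}\Big).
\]
This is \eqref{eq:main}, because $N=B!\,(\beta^{[B]})$ and $\beta^{I_j}=I_j!\,\beta^{[I_j]}$.
\end{proof}

For K\"ahler manifolds, we use two classical theorems.
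\begin{enumerate}[(i)]\itemsep 2pt
\item \emph{Appell--Humbert and Lefschetz} \cite[Sections 2 and 3]{Mumford}. If a constant K\"ahler form on a complex torus $\CC^d/\Lambda$ takes integer values on $\Lambda\times\Lambda$, then the torus is projective and the form represents the class of an ample divisor.
\item \emph{Yau} \cite{Yau}. If $\alpha$ is a K\"ahler class on a compact K\"ahler manifold of dimension $d$, then every smooth positive volume form of total mass $(\alpha^d)$ equals $\omega^d$ for some K\"ahler form $\omega$ in the class $\alpha$.
\end{enumerate}

\begin{lemma}\label{lem:pointwise}
Let $\omega$ and $(\eta_e)_{e\in E}$ be constant K\"ahler forms on $\CC^d$, and let $\Omega$ be a constant positive volume form. Then
\[
\binom BI\left(\frac{\eta^{[B]}}{\Omega}\right)^r\left(\frac{\omega^{[d]}}{\Omega}\right)^{m-r}
\le\prod_{j=1}^m\frac{\eta^{[I_j]}\omega^{[d-|I_j|]}}{\Omega}.
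\]
\end{lemma}

\begin{proof}
Each of the K\"ahler forms can be written as $\frac{\sqrt{-1}}2\sum h_{kl}\,dz_k\wedge d\bar z_l$ with $(h_{kl})$ positive definite Hermitian. By approximating and rescaling, we may assume that all $h_{kl}$ lie in $\ZZ[\sqrt{-1}]$. The forms then take integer values on pairs of vectors in $\Lambda=\ZZ[\sqrt{-1}]^d$, so by (i) they represent ample divisors on $\CC^d/\Lambda$. The assertion is unchanged by scaling $\Omega$, so we may give $\Omega$ mass $1$ on this torus. Each ratio is now an intersection number, and the projective case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for compact K\"ahler manifolds]
By continuity, we may assume that $\alpha$ and the $\beta_e$ are K\"ahler classes. Choose K\"ahler forms $\eta_e$ in the classes $\beta_e$. Then $\Omega=\eta^{[B]}/(\beta^{[B]})$ is a positive volume form of mass $1$. By (ii), the class $\alpha$ contains a K\"ahler form $\omega$ with $\omega^{[d]}=(\alpha^{[d]})\,\Omega$.

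Let $C$ be the left-hand side of \eqref{eq:main}, and put $\varphi_j=\eta^{[I_j]}\omega^{[d-|I_j|]}/\Omega$. Lemma~\ref{lem:pointwise}, applied in each tangent space, says that $C\le\varphi_1\cdots\varphi_m$ everywhere. By H\"older's inequality,
\[
C\le\left(\int(\varphi_1\cdots\varphi_m)^{1/m}\,\Omega\right)^m
\le\prod_{j=1}^m\int\varphi_j\,\Omega
=\prod_{j=1}^m\Big(\beta^{[I_j]}\alpha^{[d-|I_j|]}\Big).\qedhere
\]
\end{proof}

\end{document}
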